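\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title{Homologies of Quantum $R$-Matrices via Shuffles and Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
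\maketitle

\begin{abstract}
We compute Lebed's braided (Yang--Baxter) homology for $R$-matrices of quantum groups. For the operators $R_{(m)}$ behind the HOMFLYPT polynomial we determine the integral homology in all degrees and for all $m$. The case $m=2$ is the Przytycki--Wang conjecture. In general, torsion occurs exactly at the roots of unity of order at most $m$. Two general theorems treat other $R$-matrices. Away from roots of unity, they reduce the braided homology of every irreducible representation of every simple quantum group to Hochschild homology. At roots of unity, they give all Betti numbers of the colored Jones operators and, under a non-resonance condition, a Weyl group formula valid in every Lie type.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the second arrow in the scheme
\begin{center}
\fbox{Yang--Baxter operator $\leadsto$ chain complex $\leadsto$ homology groups.}
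\end{center}
The first arrow is due to V.~Lebed \cite{Lebed} and, independently, to J.~Przytycki (see \cite{Survey}). When the operator encodes an associative algebra, a Leibniz algebra or a rack, it leads to a classical homology theory with tools of its own. The best known Yang--Baxter operators, the $R$-matrices of quantum groups, are not of this kind, and their homology has been known only in low degrees.

The standard test case is the following operator $R=R_{(m)}$, which yields the Jones polynomial for $m=2$ and the HOMFLYPT polynomial when $m$ varies:
\begin{equation}\label{eq:R}
R(e_a\otimes e_b)=\begin{cases} e_b\otimes e_a & \text{if } a\ge b,\\ (1-q)\,e_a\otimes e_b+q\,e_b\otimes e_a&\text{if } a<b,\end{cases}\qquad 1\le a,b\le m.
\end{equation}
One works over $\Bbbk=\ZZ[q^{\pm1}]$, with the character $\varepsilon(e_a)=1$; the usual notation for $q$ is $y^2$. On the basis of computer calculations, J.~Przytycki and X.~Wang \cite{PW1,PW2} conjectured that for $m=2$ and $n\ge1$
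\begin{equation}\label{eq:PW}
H_n\cong \Bbbk^2\oplus\big(\Bbbk/(1-q)\big)^{a_n}\oplus\big(\Bbbk/(1-q^2)\big)^{f_{n+1}-1},
\qquad a_n=\tfrac{2^{n+1}+(-1)^n}{3}-f_{n+1}.
\end{equation}
Here $f_1=f_2=1,\ f_3=2,\ldots$ are the Fibonacci numbers, and we have put their recursions in closed form. The case $n=3$ was proved in \cite{ESZ}. For general $m$, the group $H_2$ was found in \cite{PW2}, and $H_3,H_4$ in \cite{CC}. The one-term complex, which keeps only half of the differential, was studied in \cite{TWZ}.

Our main result (theorem \ref{thm:homflypt}) decomposes the whole complex of $R_{(m)}$, for every $m$. It gives
\[H_n\cong \Bbbk^{b_n}\oplus\bigoplus_{g=1}^m\big(\Bbbk/(1-q^g)\big)^{a_{n,g}},\]
with explicit rational generating series for all the multiplicities. In particular, \textbf{the Przytycki--Wang conjecture holds}. The low degrees, where only $1-q$ and $1-q^2$ appear, turn out to be misleading: every $g\le m$ occurs. The first new case is
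\begin{equation}\label{eq:H6}
H_6(R_{(3)})\cong \Bbbk^4\oplus\big(\Bbbk/(1-q)\big)^{481}\oplus\big(\Bbbk/(1-q^2)\big)^{62}\oplus\big(\Bbbk/(1-q^3)\big)^{2}.
\end{equation}

Both the free part and the torsion are instances of general phenomena, which we establish over fields in section \ref{sec:general}.
\begin{enumerate}
\item If the full twists have no unnecessary fixed vectors, then braided homology is \textbf{Hochschild homology tensored with a polynomial ring} on a class of degree $2$ (theorem \ref{thm:generic}).
\item If the braided space has a vector behaving like a highest weight vector, then additional homology is created by certain \textbf{resonant} syzygies and is counted by a geometric series (theorem \ref{thm:extremal}).
\end{enumerate}
In section \ref{sec:other} we apply these results to quantum groups. For instance, take the representation of highest weight $\lambda$ at a root of unity of odd order $\ell$. Under the hypotheses of theorem \ref{thm:qg}, its Poincar\'e series is
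\begin{equation}\label{eq:Weyl}
\Big(1-\sum_{w}t^{\len(w)+1}\Big)^{-1},\qquad\text{summed over the $w$ with }\ \ell\mid\big(\lambda,\ \lambda+\rho-w(\lambda+\rho)\big),
\end{equation}
where $w$ belongs to the Weyl group. The Fibonacci denominator $1-t-t^2$ has the same origin: its terms $t$ and $t^2$ correspond to the two elements of the Weyl group of $\mathfrak{sl}_2$.

The following table shows the scope of the computations.
\begin{center}
\begin{tabular}{|l|l|l|c|}
\hline
\textbf{operator}&\textbf{parameter}&\textbf{answer}&\textbf{theorem}\\ \hline
HOMFLYPT, any $m$& universal & integral homology&\ref{thm:homflypt}\\ \hline
colored Jones, any color& any $q\ne0$, any field& Betti numbers&\ref{thm:colored}\\ \hline
any $\mathfrak g$, any $\lambda$& not a root of unity& Hochschild homology $\otimes\,\CC[u]$&\ref{thm:qg}\\ \hline
any $\mathfrak g$, restricted $\lambda$& odd root of unity& formula \eqref{eq:Weyl}&\ref{thm:qg}\\ \hline
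\end{tabular}
\end{center}
In the last line, $\lambda$ lies in the lowest alcove and satisfies a non-resonance condition. We have no general formula for the remaining weights at roots of unity.

\medskip
\noindent\textbf{Notations and conventions.}
The letter $k$ denotes a field, and $\Bbbk=\ZZ[q^{\pm1}]$. We write $T=T(V)$ for the tensor algebra, omit tensor signs inside it, and put $\deg x=n$ for $x\in V^{\otimes n}$. The operator $\sigma_i$ is $\sigma$ applied to the factors $i$ and $i+1$. We set $[s]=\{1,\ldots,s\}$.

\section{Braided complexes: definitions and three tools}\label{sec:reminder}

Let $V$ be a free module over a commutative ring. Let $\sigma$ be a \emph{pre-braiding} on $V$, that is, a possibly non-invertible endomorphism of $V\otimes V$ with $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Then the positive braid monoid $\Br_n^+$ acts on $V^{\otimes n}$.

\begin{definition}
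The \emph{structure algebra} is $A=T/\langle\operatorname{Im}(\Id-\sigma)\rangle$. Its component $A_n$ is the module of $\Br_n^+$-coinvariants of $V^{\otimes n}$.
\end{definition}

The braided modules of \cite{Lebed} are exactly the $A$-modules. Her braided characters are the linear forms $\zeta$ on $V$ which define a rank one $A$-module, denoted by $k_\zeta$. The zero form gives $k_0$.

\begin{definition}[\cite{Lebed}]
For a right $A$-module $M$ and a left $A$-module $N$, the \emph{braided complex} $C(M,V,N)$ has terms $M\otimes V^{\otimes n}\otimes N$ and differential
\[d=\sum_{i=1}^n(-1)^{i-1}(d_i-d_i').\]
The face $d_i$ applies $\sigma_1\cdots\sigma_{i-1}$ and lets the first factor act on $M$. The face $d'_i$ applies $\sigma_{n-1}\cdots\sigma_i$ and lets the last factor act on $N$. The homology is written $H_*(M,V,N)$. For $M=N=k_\zeta$ we write $C(V,\zeta)$ and $H_*(V,\zeta)$.
\end{definition}

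We use three facts from \cite{Lebed}.
\begin{enumerate}
\item \textbf{Co-shuffles.} The quantum co-shuffle coproduct for $-\sigma$ makes $T$ a coassociative coalgebra. Its components of type $(1,n-1)$ and $(n-1,1)$ are
\[\sum_i(-1)^{i-1}\sigma_1\cdots\sigma_{i-1}\qquad\text{and}\qquad\sum_i(-1)^{n-i}\sigma_{n-1}\cdots\sigma_i.\]
\item \textbf{Adjoint modules.} If $N$ is a left $A$-module, then so is $V\otimes N$. Here $v\cdot(w\otimes n)=\sum w'\otimes v'n$, where $\sigma(v\otimes w)=\sum w'\otimes v'$.
\item \textbf{Arrow operations.} For $w\in V$ and $x\in V^{\otimes n}$, put $\pi_w(x)=d_{n+1}(xw)$ in the one-term complex $C(k_\zeta,V,k_0)$. Then $d(xw)=d(x)w+(-1)^n\pi_w(x)$. So $\pi_w$ is null-homotopic, and this complex is acyclic as soon as some $\pi_w$ is invertible.
\end{enumerate}

\section{Two methods for computing braided homology}\label{sec:general}

In this section $(V,\sigma)$ is a finite-dimensional pre-braided vector space over $k$.

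\subsection{Full twist $\longmapsto$ Hochschild homology}

Let $\cA=\Omega T$ be the cobar construction of the co-shuffle coalgebra, with $V$ in homological degree $1$. This differential graded algebra has a second grading by \emph{length}. Its part $\cA_n$ of length $n$ contains one copy of $V^{\otimes n}$, in degree $n-p$, for each composition of $n$ into $p$ parts. In particular $H_0(\cA)=A$.

\begin{lemma}\label{lem:cobar}
One has $H_*(M,V,N)=\Tor^{\cA}_*(M,N)$ and $H_*(\cA_n)=H_*(\Br_n^+;V^{\otimes n})$.
\end{lemma}

\begin{proof}
The twisted tensor product $\cA\otimes T\otimes\cA$ is the standard semi-free bimodule resolution of a cobar construction (see \cite[Chapter 2]{LV} for twisting morphisms). The twisting morphism $T\to\cA\to A$ is the projection onto $V$. So tensoring with $M$ and $N$ leaves only the two co-shuffle components displayed above, and gives $C(M,V,N)$.

For the second assertion, identify compositions of $n$ with subsets of $[n-1]$. Then $\cA_n$ is Squier's free resolution \cite{Squier} of the trivial $\Br_n^+$-module, tensored with $V^{\otimes n}$; compare \cite{ETW}.
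\end{proof}

\begin{definition}
Let $\theta_n=(\sigma_1\cdots\sigma_{n-1})^n$ be the full twist. We call $\sigma$ \emph{generic} if, for every $n$, the operator $\theta_n-\Id$ is invertible on the kernel of $V^{\otimes n}\to A_n$.
\end{definition}

\begin{theorem}\label{thm:generic}
Suppose that $\sigma$ is generic and that the one-term complex $C(M,V,k_0)$ is acyclic. Then, for every left $A$-module $N$,
\[H_n(M,V,N)\cong\bigoplus_{j\ge0}\Tor^A_{n-2j}(M,N).\]
\end{theorem}

The groups on the right are the Hochschild homology groups of $A$ with coefficients in $N\otimes M$.

\begin{proof}
Let $\mathcal O$ be the algebra $\cA$ of a line with the identity braiding. The element $\theta_n$ is central in $\Br_n^+$, so it acts trivially on the homology of $\Br_n^+$ with any coefficients. Hence the kernel of $V^{\otimes n}\to A_n$ has no homology, and the algebra map
\[\cA\longrightarrow\bigoplus_n A_n\otimes\mathcal O_n\]
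is a quasi-isomorphism.

The co-shuffle coalgebra of the line is the tensor algebra on an odd primitive element $\xi$. As a coalgebra it is $(k\oplus k\xi)\otimes k[u]$, where $u=\xi^2$ is primitive. The cobar construction takes tensor products to tensor products up to quasi-isomorphism. We get a quasi-isomorphism $\mathcal O\to k[x]\otimes\cE$, where $x$ has length $1$ and degree $0$, and $\cE=\Omega\,k[u]$. The part $\cE_w$ of length $w$ lies in degrees $\ge w/2$, and $\Tor^{\cE}(k,k)=k[u]$. So in lemma \ref{lem:cobar} we may replace $\cA$ by
\[\cA'=\bigoplus_w A_{\ge w}\otimes\cE_w\ \subset\ A\otimes\cE .\]

Put $Q=(A\otimes\cE)/\cA'$. Only finitely many $w$ contribute to a given degree of $Q$. Thus each $H_i(Q)$ is killed by a power of $A_{>0}$, and is a finite iterated extension of sums of copies of $k_0$. By hypothesis $M\otimes^L_{\cA'}k_0=0$. Since $Q$ is bounded below, $M\otimes^L_{\cA'}Q=0$.

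Therefore $M\to M\otimes^L_{\cA'}(A\otimes\cE)$ is a quasi-isomorphism. So is its retraction, the action map, which is $A\otimes\cE$-linear. We conclude that
\[\Tor^{\cA'}(M,N)=\Tor^{A\otimes\cE}(M,N)=\Tor^A(M,N)\otimes k[u].\qedhere\]
\end{proof}

\subsection{Extremal vector $+$ resonances $\longmapsto$ Poincar\'e series}

Suppose now that $V$ carries an $\NN^r$-grading, called \emph{height}, which $\sigma$ preserves, and that the part of height zero is a line $ke$. Let $\epsilon$ be the linear form with $\epsilon(e)=1$ that vanishes in all other heights. Fix a homomorphism $\kappa:\ZZ^r\to k^\times$. On any height-graded space, $\kappa$ also denotes the operator multiplying the part of height $\mu$ by $\kappa(\mu)$.

\begin{definition}
\begin{itemize}
\item The vector $e$ is \emph{extremal} if, for all $v,w\in V$,
\begin{equation}\label{eq:extremal}
\sigma(e\otimes v)=v\otimes e,\qquad(\epsilon\otimes\Id)\,\sigma(v\otimes w)=\epsilon(w)\,\kappa v .
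\end{equation}
In this case $\epsilon$ is a character, and $e$ is central in $A$.
\item A height $\mu$ is \emph{resonant} if $\kappa(\mu)=1$.
\item A nonzero height-graded quotient $B$ of $A/(e-1)$ is \emph{admissible} if the action of $A$ on the adjoint module $V\otimes B$ factors through $B$.
\end{itemize}
\end{definition}

By \eqref{eq:extremal}, the algebra $A/(e-1)$ itself is admissible. An admissible $B$ is connected, with augmentation ideal $B_+$ and trivial module $k=k_\epsilon$. The adjoint module $V=V\otimes k$ is a graded $B$-module. For $N=k$ or $V$, we count the resonant syzygies of $N$ by
\[h_N(t,z)=\sum_{i\ge0}\ \sum_{\mu\text{ resonant}}\dim\Tor_i^B(k,N)_\mu\;t^iz^\mu .\]

\begin{theorem}\label{thm:extremal}
Let $e$ be extremal and $B$ admissible. Suppose that $\Tor_i^B(k,k)$ has no resonant heights for $i\ge2$. Then there is a bigraded vector space $\cH$, concentrated in resonant heights, with Poincar\'e series
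\[\cH(t,z)=\frac1{h_k(t,z)-t\,h_V(t,z)},\]
such that for every left $B$-module $N$
\[H_*(k_\epsilon,V,N)\cong\cH\otimes\Tor^B_*(k,N).\]
This isomorphism respects heights if $N$ is graded.
\end{theorem}

\begin{proof}
Write $C(N)=C(k_\epsilon,V,N)$. Then $C(B)$ is a complex of graded free right $B$-modules, and $C(N)=C(B)\otimes_BN$. Put $\cH=H_*(C(B))$.

The spaces $C(N)_{n+1}$ and $C(V\otimes N)_n$ coincide, and so do their first $n$ pairs of faces. Computing the last pair with \eqref{eq:extremal}, we get
\begin{equation}\label{eq:shift}
d_{C(N)}=d_{C(V\otimes N)}+(-1)^n\psi,\qquad\psi(x\otimes w\otimes\nu)=\epsilon(w)\,\kappa x\otimes\nu-x\otimes w\nu .
\end{equation}

\emph{Step 1: the module $\cH$.} For $v\in V$, consider the left $B$-linear map
\[\eta_v:B\to V\otimes B,\qquad b\mapsto b\cdot(v\otimes1).\]
It induces a chain map $C(B)\to C(V\otimes B)$. By \eqref{eq:shift}, the maps $(-1)^n\Id\otimes\eta_v$ form a null-homotopy of the endomorphism $\psi\circ(\Id\otimes\eta_v)$ of $C(B)$.

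Formula \eqref{eq:extremal} gives $(\epsilon\otimes\Id)\eta_v(b)=\epsilon(v)\kappa b$. The multiplication $V\otimes B\to B$ is left $B$-linear, so it sends $\eta_v(b)$ to $bv$. Our null-homotopic map is therefore $c\mapsto\epsilon(v)\kappa c-cv$. Taking $v=e$, we see that $\cH$ lies in resonant heights. Taking $v$ of nonzero height, we see that $\cH B_+=0$.

\emph{Step 2: splitting.} Let $Q$ be the minimal graded free resolution of the right $B$-module $k$, so that $Q_i=\Tor_i^B(k,k)\otimes B$. Let $c$ be a homogeneous cycle of $C(B)$ of resonant height. We extend $1\mapsto c$ to a chain map from a shift of $Q$ to $C(B)$, by induction on $i$.

For each homogeneous generator $g$ of $Q_i$, the image of $dg$ is a cycle, and we need it to be a boundary. For $i=1$ this holds because $\cH B_+=0$. For $i\ge2$ it holds because the height of this cycle is not resonant.

Letting $c$ run through representatives of a basis of $\cH$, we obtain a quasi-isomorphism $\cH\otimes Q\to C(B)$. Both sides are bounded below complexes of free modules, so it is a homotopy equivalence. Applying $-\otimes_BN$ gives the required isomorphism.

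\emph{Step 3: counting.} For $N=k$ one has $\psi(x\otimes w)=\epsilon(w)(\kappa x-x)$, which vanishes in resonant heights. The map $C(k)_1\to C(k)_0$ is zero as well. So in resonant heights, $C(k)$ is the direct sum of $k$ and of $C(V)$ shifted by one degree. By step 2 this reads
\[\cH(t,z)\,h_k=1+t\,\cH(t,z)\,h_V.\qedhere\]
\end{proof}

Let us place these two arguments among earlier work.
\begin{enumerate}
\item The relation between braid group homology and quantum shuffle algebras is due to J.~Ellenberg, T.~Tran and C.~Westerland \cite{ETW}. For racks, the derived tensor products of lemma \ref{lem:cobar} are used by A.~Landesman and I.~Levy \cite{LL}. The center of the braid group is used for vanishing results by Z.~Y.~Ma \cite{Ma}.
\item Braided and Hochschild homologies of set-theoretic solutions were compared by M.~Farinati and J.~Garc\'ia Galofre \cite{FG}, with a complete answer in the involutive case, and by V.~Lebed \cite{Idem} in the idempotent case.
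\item For racks, the shift \eqref{eq:shift} and the triviality of the action in step 1 are classical. F.~Clauwens \cite{Clauwens} used them to compute the homology of dihedral quandles of odd prime order; see \cite{Nosaka} for recent progress. His work is our model for theorem \ref{thm:extremal}. What we add is the restriction to resonant heights, and the splitting that it forces.
\end{enumerate}

\section{The HOMFLYPT operators: integral homology}\label{sec:homflypt}

Fix $m\ge2$. Let $V$ be the free $\Bbbk$-module on the \emph{letters} $e_1,\ldots,e_m$, with the braiding \eqref{eq:R} and the character $\varepsilon$. One has $R^2=(1-q)R+q$. The image of $\Id-R$ is spanned by the tensors $e_ae_b-e_be_a$, so $A$ is a polynomial ring.

Put $e=e_m$, and let $\epsilon$ be its coordinate form. The \emph{content} of a word is its multiset of letters. Its height $\mu\in\NN^{m-1}$ counts the letters $e_1,\ldots,e_{m-1}$, and $|\mu|=\sum\mu_a$. Then \eqref{eq:extremal} holds with $\kappa(\mu)=q^{|\mu|}$. However, the hypothesis of theorem \ref{thm:extremal} fails at roots of unity of order $2\le\ell<m$, and we want an integral answer. So we decompose the complex directly.

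Let $\mathsf E_j$ be the $j$th elementary symmetric polynomial in $z=(z_1,\ldots,z_{m-1})$, and put
\[\chi_j(z)=\mathsf E_1\mathsf E_{j-1}-2\mathsf E_j\qquad(2\le j\le m).\]

\begin{theorem}\label{thm:homflypt}
The complex $C(V,\varepsilon)$ is a direct sum of shifted copies of $\Bbbk$ and of the two-term complexes $\Bbbk\xrightarrow{1-q^g}\Bbbk$ with $1\le g\le m$. Thus
\[H_n(V,\varepsilon)\cong\Bbbk^{b_n}\oplus\bigoplus_{g=1}^m\big(\Bbbk/(1-q^g)\big)^{a_{n,g}}.\]
The free ranks are given by $\sum b_nt^n=(1+t)^{m-1}/(1-t)$. The series
\[\cP_\ell(t)=\sum_nb_nt^n+(1+t)\sum_n\sum_{g:\ \ell\mid g}a_{n,g}t^n\]
are $\cP_1(t)=1/(1-mt)$ and, for $\ell\ge2$,
\begin{equation}\label{eq:Pl}
\cP_\ell(t)=\frac{(1+t)^{m-1}}{\ell^{\,m-1}}\sum_{\substack{z\in\CC^{m-1}\\ z_1^\ell=\cdots=z_{m-1}^\ell=1}}\Big(1-t-\sum_{2\le j\le m,\ \ell\mid j}\chi_j(z)\,t^j\Big)^{-1}.
\end{equation}
\end{theorem}

These series determine the $a_{n,g}$ by M\"obius inversion. Since the complex itself splits, the theorem also gives the homology after any change of base ring. For example, $\cP_\ell$ is the Poincar\'e series over any field in which $q$ has order $\ell$.

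The proof occupies the next three subsections. We first simplify the left half of $d$ by a change of basis. We then describe a free algebra on which the right half vanishes, and compute the left half on its generators.

\subsection{A change of basis}

Define $\partial$ and $r_1,\ldots,r_m$ on $x\in V^{\otimes n}$ by
\[\partial x=(\epsilon\otimes\Id)\sum_i(-1)^{i-1}R_1\cdots R_{i-1}x,\qquad
\sum_ar_a(x)\,e_a=\sum_i(-1)^{n-i}R_{n-1}\cdots R_i\,x .\]
By \eqref{eq:extremal}, for $x$ of height $\mu$ one has
\begin{equation}\label{eq:left}
\partial(xx')=\partial(x)x'+(-1)^{\deg x}q^{|\mu|}\,x\,\partial(x'),\qquad\partial e_a=\delta_{a,m}.
\end{equation}

Let $J:T\to T$ be the linear map which, in a word, leaves each $e_m$ unchanged and replaces each $e_a$ with $a<m$ by
\[q^je_a-e_{a+1},\qquad j=\text{the number of letters $e_a$ to its left}.\]
It is triangular with powers of $q$ on the diagonal, hence invertible. This is a change of basis of the vertex--face type familiar from lattice models.

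\begin{lemma}\label{lem:gauge}
The map $J$ commutes with all the $R_i$, and $(\varepsilon\otimes\Id)J=J(\epsilon\otimes\Id)$. For $x$ of height $\mu$,
\[(\Id\otimes\varepsilon)J(xe_a)=\begin{cases}(q^{\mu_a}-1)\,J(x)&\text{if }a<m,\\ J(x)&\text{if }a=m.\end{cases}\]
Consequently, if $Q_a$ multiplies the part of height $\mu$ by $q^{\mu_a}$, then on $V^{\otimes n}$
\begin{equation}\label{eq:gauged}
J^{-1}dJ=\partial+(-1)^n\Big(r_m+\sum_{a<m}(Q_a-1)\,r_a\Big).
\end{equation}
\end{lemma}

\begin{proof}
The formulas involving $\varepsilon$ follow from the definition of $J$. To prove $R_iJ=JR_i$, consider a word with $e_ae_b$ in positions $i,i+1$. Since $R_i$ preserves the content of this pair, the substitutions in the other positions are unaffected.

If $a>b$, the two substituted vectors do not depend on the order of $e_a$ and $e_b$. Every index in the first is at least every index in the second, so $R$ flips them, as required. The case $a<b$ follows from this one and $R^2=(1-q)R+q$. The case $a=b=m$ is trivial. If $a=b<m$, the substituted pair is
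\[q^{2j+1}e_ae_a-q^j(e_ae_{a+1}+q\,e_{a+1}e_a)+e_{a+1}e_{a+1},\]
and $R$ fixes each of these three terms.
\end{proof}

\subsection{Elimination $\longmapsto$ free generators}

By coassociativity, $\sum_{a,b}r_ar_b(x)\otimes e_ae_b$ lies in $T\otimes\operatorname{Im}(\Id-R)$. Hence
\begin{equation}\label{eq:anti}
r_a^2=0,\qquad r_ar_b=-r_br_a.
\end{equation}
Write $\sum_aL_{ab}(x)e_a$ for the result of braiding the first letter of $e_bx$ across $x$. Then
\begin{equation}\label{eq:right}
r_a(xx')=x\,r_a(x')+(-1)^{\deg x'}\sum_br_b(x)L_{ab}(x').
\end{equation}
By \eqref{eq:R}, the index on the moving strand never decreases. So $L_{ab}=0$ for $a<b$, and $L_{aa}$ multiplies a word by $q^j$, where $j$ is the number of its letters of index greater than $a$.

Put $T_s=\ker r_1\cap\cdots\cap\ker r_s$, with $T_0=T$. By \eqref{eq:right}, this is a subalgebra. It is graded by content and contains $e_{s+1},\ldots,e_m$. Define
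\[\Pi_s(x)=x-r_s(x)e_s,\qquad\ad_s(x)=e_sx-(-1)^{\deg x}L_{ss}(x)e_s .\]
The next lemma is a variant of Lazard elimination.

\begin{lemma}\label{lem:elim}
\begin{enumerate}
\item One has $T_{s-1}=T_s\oplus T_se_s$, with first projection $\Pi_s$. Moreover, $\ad_s(T_s)\subset T_s$.
\item Suppose that $T_{s-1}$ is freely generated by a finite set $\{e_s\}\sqcup Y$ of elements homogeneous for the content. Then $T_s$ is freely generated by $e_s^2$ and the elements $\Pi_sx$ and $\ad_s\Pi_sx$, for $x\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:anti}, $r_s$ maps $T_{s-1}$ to $T_s$. By \eqref{eq:right}, for $x\in T_s$ one has $r_s(xe_s)=x$ and $\Pi_s(e_sx)=\ad_s(x)$. This proves point 1.

For $x\in Y$, the difference $x-\Pi_sx$ is zero or decomposable. We may thus replace $Y$ by $\Pi_sY$, and assume $Y\subset T_s$. Let $G\subset T_s$ be the subalgebra generated by the listed elements. For $x\in Y$, write $x'=\ad_sx=e_sx-uxe_s$, with $u\in\Bbbk$. The identities
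\[e_sx=x'+uxe_s,\qquad e_sx'=e_s^2x-u^2xe_s^2-ux'e_s\]
show by induction that $e_sG\subset G+Ge_s$. So $G+Ge_s$ is a left ideal of $T_{s-1}$ containing $1$, and point 1 gives $G=T_s$.

Let $\widetilde G$ be the free algebra on the listed elements, and let $Y(t)$ count $Y$ by degree. We have a surjection $\widetilde G\oplus\widetilde Ge_s\to T_{s-1}$. Its source has Hilbert series
\[\frac{1+t}{1-t^2-(1+t)Y(t)}=\frac1{1-t-Y(t)},\]
which is that of its target. A surjection of free modules of equal finite rank is bijective, so $\widetilde G=G$.
\end{proof}

For $S\subset[b-1]$, define $g^b_S$ by $g_\varnothing^b=e_b$ and
\[g^b_{S\cup\{s\}}=\ad_s(g_S^b)=e_sg_S^b+(-1)^{|S|}q\,g_S^be_s\qquad(S\subset[s-1],\ s<b).\]
Put
\[\varphi_S=r_b(g_S^b),\qquad p_S^b=\Pi_b(g_S^b)=g_S^b-\varphi_Se_b.\]
The element $\varphi_S$ has content $S$. It does not depend on $b$, because $R$ only sees the order of the indices.

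\begin{lemma}\label{lem:gens}
The algebra $T_s$ is freely generated by the $g_S^b$ with $b>s$ and $S\subset[s]$, together with a set $X_s$ of tensors in $e_1,\ldots,e_s$. Here $X_0=\varnothing$ and
\[X_s=\{e_s^2\}\ \sqcup\ \{x,\ \ad_sx:\ x\in X_{s-1}\}\ \sqcup\ \{p_S^s,\ \ad_sp_S^s:\ \varnothing\ne S\subset[s-1]\}.\]
\end{lemma}

\begin{proof}
Apply lemma \ref{lem:elim} inductively, noting that $\Pi_s$ fixes every tensor not involving $e_s$.
\end{proof}

\begin{lemma}\label{lem:phi}
If $|S|=1$, then $\varphi_S=0$. If $|S|\ge2$ and $s=\max S<m$, then $\varphi_S=(1-q)\omega_S$, where $\omega_S$ is a linear combination of elements of $X_s$ of content $S$, in which $p^s_{S\setminus\{s\}}$ has coefficient $\pm1$.
\end{lemma}

\begin{proof}
Take $S\subset[s-1]$ and $s<b$, and put $j=|S|$. In every word of $g_S^b$, all letters other than the single $e_b$ have index less than $s$. Hence $L_{bs}(g_S^b)=(1-q)g_S^s$. Also $r_a(g_S^b)=0$ for $a\ne b$. So \eqref{eq:right} gives
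\begin{align*}
\varphi_{S\cup\{s\}}&=e_s\varphi_S-(-1)^j(1-q)\,g_S^s-(-1)^jq\,\varphi_Se_s\\
&=\ad_s(\varphi_S)-(-1)^j(1-q)\,p_S^s .
\end{align*}
For $S=\varnothing$ both terms vanish. The rest follows by induction, since $\ad_s$ sends $X_{s-1}$ to elements of $X_s$ different from $p_S^s$.
\end{proof}

\subsection{Free generators $\longmapsto$ Koszul complexes}

Let $W$ be the span of $X_m$, so that $T_m$ is the tensor algebra on $W$. A \emph{block of type $j\ge1$} is a submodule with a homogeneous basis $w,w'$, both of the same height, such that $\partial w'=(1-q^j)w$ and $\partial w=0$.

\begin{lemma}\label{lem:blocks}
The module $W$ is the direct sum of $\Bbbk e^2$, on which $\partial$ vanishes, and of blocks of types $1,\ldots,m$. For $j\ge2$, the blocks of type $j$ lie in degrees $j$ and $j+1$, and their heights are counted by $\chi_j(z)$.
\end{lemma}

\begin{proof}
Write $\ad=\ad_m$; it is the graded commutator with $e$. Formula \eqref{eq:left} gives $\partial(e^2)=0$ and, for $x$ of height $\mu$,
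\begin{equation}\label{eq:ad}
\partial(\ad x)=(1-q^{|\mu|})\,x-\ad(\partial x).
\end{equation}
It also gives $\partial(e_ae+q\,ee_a)=0$, hence $\partial g_S^m=0$ for all $S\ne\varnothing$. So $p_S:=p_S^m$ satisfies
\[\partial p_S=-(-q)^{|S|}\varphi_S .\]

For $|S|\ge2$, put $w_S=-(-q)^{|S|}\omega_S$. By lemma \ref{lem:phi}, the span of $X_{m-1}$ has a basis formed by the $w_S$ and a subset $X^\circ\subset X_{m-1}$. This subset is obtained by deleting one element of content $S$ for each such $S$. By lemma \ref{lem:gens}, a complement of $\Bbbk e^2$ in $W$ is the direct sum of the following pieces.
\begin{enumerate}
\item For $|S|=1$, the pair $(p_S,\ad p_S)$ spans a block of type $1$.
\item For $|S|=j\ge2$, consider $w_S,\ p_S,\ \ad w_S,\ \ad p_S$. Replace $\ad w_S$ by
\[\widetilde w_S=(1+q+\cdots+q^{j-1})\,p_S-\ad w_S .\]
We have $\partial p_S=(1-q)w_S$ and $\partial w_S=0$. By \eqref{eq:ad}, $\partial(\ad p_S)=(1-q)\widetilde w_S$ and $\partial\widetilde w_S=0$. This gives two blocks of type $1$.
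\item For $x\in X^\circ$ of degree $j$, the pair $(x,\ad x)$ spans a block of type $j$, by \eqref{eq:ad}.
\end{enumerate}

It remains to count $X^\circ$. Let $X(z)$ count $X_{m-1}$ by height. Apply point 1 of lemma \ref{lem:elim}, for $s<m$, to the tensors without the letter $e$. This gives
\[\frac1{1-\mathsf E_1}=\frac{\prod_a(1+z_a)}{1-X(z)}.\]
So the part of $X(z)$ of degree $j$ is $\mathsf E_1\mathsf E_{j-1}-\mathsf E_j$, which vanishes unless $2\le j\le m$. Passing to $X^\circ$ subtracts another $\mathsf E_j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:homflypt}]
Let $\Lambda\subset T$ be the span of the words with strictly decreasing indices. By lemma \ref{lem:elim}, multiplication $T_m\otimes\Lambda\to T$ is bijective. Identify $\Lambda$, as a module, with the exterior algebra of $V$, and let $\iota_a$ be the contraction deleting $e_a$. On such a word $\omega$ the relevant crossings are flips, so
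\[\partial\omega=\iota_m\omega,\qquad r_a\omega=(-1)^{\deg\omega-1}\iota_a\omega.\]
Take $x\in T_m$ of height $\mu$. Formulas \eqref{eq:left}, \eqref{eq:gauged} and \eqref{eq:right} give
\[J^{-1}dJ(x\omega)=\partial(x)\,\omega+(-1)^{\deg x}\,x\Big((q^{|\mu|}-1)\iota_m+\sum_{a<m}(1-q^{\mu_a})\iota_a\Big)\omega .\]
Here we used that $\iota_a\omega$ contains no letter $e_a$.

By lemma \ref{lem:blocks} and \eqref{eq:left}, our complex is therefore a direct sum indexed by the finite sequences whose terms are blocks or $\Bbbk e^2$. Consider a sequence of total height $\mu$ whose blocks have types $j_1,\ldots,j_p$. Its summand is a shift of the Koszul complex on unit multiples of
\[1-q^{j_1},\ \ldots,\ 1-q^{j_p},\quad1-q^{\mu_1},\ \ldots,\ 1-q^{\mu_{m-1}},\quad1-q^{|\mu|}.\]
An invertible linear change of this list does not alter the Koszul complex, up to isomorphism. Since $(1-q^a)-q^{a-b}(1-q^b)=1-q^{a-b}$, Euclid's algorithm turns the list into
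\[1-q^g,\ 0,\ \ldots,\ 0,\qquad g=\gcd(j_1,\ldots,j_p,\mu_1,\ldots,\mu_{m-1}).\]

If $p>0$, then $1\le g\le m$, and the summand is a sum of shifts of $\Bbbk\xrightarrow{1-q^g}\Bbbk$. If $p=0$, then $g=0$ and the differential vanishes. The latter summands have total rank series $(1+t)^m/(1-t^2)$, which gives the $b_n$.

Finally, $\cP_\ell$ is the total rank series of the summands with $\ell\mid g$. For $\ell=1$ these make up all of $T$. For $\ell\ge2$, all the types and all the $\mu_a$ must be divisible by $\ell$. The sequences satisfying the first condition contribute
\[(1+t)^m\Big(1-t^2-(1+t)\sum_{\ell\mid j}\chi_j(z)t^j\Big)^{-1},\]
where $z$ records $\mu$. Averaging over $\ell$th roots of unity imposes the second condition, and yields \eqref{eq:Pl}.
\end{proof}

\subsection{Consequences}

\begin{corollary}
The Przytycki--Wang conjecture \eqref{eq:PW} is true.
\end{corollary}

\begin{proof}
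For $m=2$ one has $b_n=2$ for $n\ge1$, and $\chi_2=z_1^2$. So $\cP_2=(1+t)/(1-t-t^2)$, and
\[\sum_na_{n,2}t^n=\frac1{1-t-t^2}-\frac1{1-t},\qquad
\sum_n(a_{n,1}+a_{n,2})t^n=\frac1{(1+t)(1-2t)}-\frac1{1-t}.\]
Comparing coefficients gives \eqref{eq:PW}.
\end{proof}

\begin{corollary}
For $2\le g\le m$ and $n\ge g^2$ one has $a_{n,g}>0$. Hence, for $n\ge m^2$, the annihilator of the torsion of $H_n(V,\varepsilon)$ is generated by the product of the cyclotomic polynomials $\Phi_1(q),\ldots,\Phi_m(q)$.
\end{corollary}

\begin{proof}
The monomial $z_1^2z_2\cdots z_{g-1}$ occurs in $\chi_g$, so there is a block of type $g$. Take $g$ copies of it and $i$ copies of $\Bbbk e^2$. The corresponding gcd is $g$, and this sequence contributes to the homology in degrees $g^2+2i$ and $g^2+2i+1$.
\end{proof}

\begin{example}
Expanding \eqref{eq:Pl} gives
\[a_{2,2}=m-1,\qquad a_{3,2}=m(m-1),\qquad a_{4,2}=\tfrac12(m-1)(m^2+m+2),\]
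in agreement with \cite{PW2,CC}. For $m=3$ one gets $a_{n,2}=2^n-2$ for $n\ge1$. In this case $\chi_3=z_1z_2(z_1+z_2)$, and the term $2z_1^3z_2^3$ of $\chi_3^2$ produces the last summand of \eqref{eq:H6}.
\end{example}

\begin{remark}
The formula for $H_n$ also holds over $\ZZ[q]$. Indeed, over a field with $q=0$ the full twist sorts each word, so $R$ is generic. Moreover $\pi_{e_1}=\Id$. By theorem \ref{thm:generic}, the Betti numbers over this field are the $b_n$. So the differentials keep their generic ranks at every prime containing $q$, and $H_n$ is locally free there. It follows that inverting $q$ does not change the torsion of $H_n$, and that the quotient by the torsion is projective. This quotient is free by Seshadri's theorem.
\end{remark}

\section{Other $R$-matrices: higher colors and all Lie types}\label{sec:other}

\subsection{Colored Jones operators}

Take $m=2$ and specialize $q$ to a nonzero element of a field $k$. For $c\ge1$, crossing two bunches of $c$ strands induces a braiding on $V^{(c)}:=A_c$, the space of homogeneous polynomials of degree $c$ in $e_1$ and $e$. This is the $R$-matrix of the colored Jones polynomial, in the normalization where the form $\varepsilon$ sending each monomial to $1$ is a character.

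\begin{theorem}\label{thm:colored}
If $q^{c(c+1)}\ne1$, then $H_*(V^{(c)},\varepsilon)$ has Poincar\'e series $(1+t)/(1-t)$. If $q$ has order $\ell$ dividing $c(c+1)$, then its Poincar\'e series is
\[\frac{1+t}{\ell}\sum_{z\in\CC,\ z^\ell=1}\Big(1-t-z^{c+1}\big(\lfloor\tfrac{c-1}\ell\rfloor\,t+(\lfloor\tfrac c\ell\rfloor+1)\,t^2\big)\Big)^{-1}.\]
\end{theorem}

\begin{proof}
The vector $e^c$ is extremal, with $\kappa(j)=q^{cj}$. Put $B=k[x]$, and view $B$-modules as $A$-modules via $e_1\mapsto x$ and $e\mapsto1$. The space $V^{(c)}\otimes B$ is a quotient of the iterated adjoint module $V^{\otimes c}\otimes B$, hence a $B$-module. So $B$ is admissible for $V^{(c)}$, through $e_1^ie^{c-i}\mapsto x^i$. Since $\Tor_i^B=0$ for $i\ge2$, theorem \ref{thm:extremal} applies.

Let $N$ be the $B$-module with basis $\nu_j$ of height $-j$, for $j\ge0$, and action
\[x\nu_{j+1}=(q^j-1)\nu_j,\qquad x\nu_0=0.\]
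The map $J$ commutes with the $R_i$, so it descends from $V^{\otimes cn}$ to $(V^{(c)})^{\otimes n}$. By lemma \ref{lem:gauge}, it identifies $C(V^{(c)},\varepsilon)$ with the part of height zero of $C(k_\epsilon,V^{(c)},N)$. In height $-j$, the space $\Tor^B(k,N)$ has series $1+t$ if $q^j=1$, and vanishes otherwise. So the series we want is $1+t$ times the part of $\cH(t,z)$ in the heights $j$ with $q^j=1$, evaluated at $z=1$.

By \eqref{eq:R}, the adjoint action on $V^{(c)}$ is
\[x\cdot e_1^ie^{c-i}=(1-q^{c-i})\,e_1^{i+1}e^{c-i-1}.\]
Thus $\Tor_1^B(k,V^{(c)})$ has one class in height $c+1-j$ for each $0\le j\le c$ with $q^j=1$. The space $\Tor_0^B(k,V^{(c)})$ has one class in each of these heights with $j>0$, and one in height $0$.

The heights $c+1-j$ are resonant exactly when $q^{c(c+1)}=1$. If they are not, then $h_k=h_{V^{(c)}}=1$. If they are, then modulo $z^\ell-1$ we have
\[h_{V^{(c)}}=1+z^{c+1}\big(\lfloor\tfrac c\ell\rfloor+(\lfloor\tfrac c\ell\rfloor+1)t\big),\qquad
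h_k=\begin{cases}1+tz^{c+1}&\text{if }\ell\mid c,\\1&\text{otherwise.}\end{cases}\]
Substituting into $1/(h_k-th_{V^{(c)}})$ and averaging over $z$ finishes the proof.
\end{proof}

For $c=1$ and $\ell=2$ this is a second derivation of the Fibonacci series.

\subsection{Simple Lie algebras}

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$, short roots having squared length $2$. Let $\rho$ be the half-sum of the positive roots. We follow the conventions of \cite[Chapter 7]{Jantzen} for $U_y(\mathfrak g)$, where $y\in\CC^\times$. The element $K_\mu$ acts on vectors of weight $\eta$ by $y^{(\mu,\eta)}$.

Let $V=V_\lambda$ be the irreducible module with dominant highest weight $\lambda$ and highest weight vector $e$, and let $\epsilon$ be the coordinate form of $e$. A vector of weight $\lambda-\mu$ has height $\mu$. The $R$-matrix is
\begin{equation}\label{eq:Theta}
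\check R(v\otimes w)=y^{-(\wt v,\wt w)}\,\Theta(w\otimes v),\qquad\Theta=1\otimes1+\sum_{\mu>0}\Theta_\mu,\quad\Theta_\mu\in U^-_{-\mu}\otimes U^+_\mu .
\end{equation}
We endow $V$ with the braiding $\sigma^\circ=y^{(\lambda,\lambda)}\check R$, which fixes $e\otimes e$.

At a root of unity, $V$ is a module over Lusztig's form, and $U^-$ denotes the De~Concini--Kac form, spanned by the PBW monomials without divided powers. The PBW expansion of $\Theta$ needs divided powers only in its second factor. So \eqref{eq:Theta} and the hexagon identities specialize.

\begin{theorem}\label{thm:qg}
\begin{enumerate}
\item Suppose that $y$ is not a root of unity. Then $A=\bigoplus_nV_{n\lambda}$ and, for every nonzero character $\zeta$ and every $A$-module $N$,
\[H_n(\CC_\zeta,V,N)\cong\bigoplus_{j\ge0}\Tor^A_{n-2j}(\CC_\zeta,N).\]
\item Suppose that $y$ has odd order $\ell$, prime to $3$ in type $G_2$. Suppose that $\langle\lambda+\rho,\alpha^\vee\rangle<\ell$ for all positive roots $\alpha$, and that $\ell\nmid(\lambda,\rho-w\rho)$ for all $w\ne1$ in the Weyl group. Then the Poincar\'e series of $H_*(V,\epsilon)$ is \eqref{eq:Weyl}.
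\end{enumerate}
\end{theorem}

\begin{proof}
For point 1, put $\gamma(\eta)=(\eta,\eta+2\rho)$. By the ribbon structure, $\theta_n$ acts on the $V_\eta$-isotypic part of $V^{\otimes n}$ by $y^{\gamma(n\lambda)-\gamma(\eta)}$. The exponent is a positive integer unless $\eta=n\lambda$. The component $V_{n\lambda}$ is generated by $e^{\otimes n}$, so all braids fix it pointwise. Hence $A_n=V_{n\lambda}$, and $\sigma^\circ$ is generic.

Choose a weight vector $w$ with $\zeta(w)\ne0$. By \eqref{eq:Theta}, the arrow operation $\pi_w$ is triangular for the weights, and its diagonal entries are $\zeta(w)$ times powers of $y$. So it is invertible, and theorem \ref{thm:generic} applies.

Point 2 takes three steps.

\emph{Step 1: making $e$ extremal.} Let $\Gamma$ multiply the part of height $\mu$ by $y^{(\lambda,\mu)}$. Formula \eqref{eq:Theta} gives
\[\sigma^\circ(e\otimes v)=\Gamma v\otimes e,\qquad(\epsilon\otimes\Id)\sigma^\circ(v\otimes w)=\epsilon(w)\Gamma v.\]
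Put $\sigma=(\Id\otimes\Gamma)\sigma^\circ(\Id\otimes\Gamma)^{-1}$. The map $\Gamma\otimes\Gamma^2\otimes\cdots\otimes\Gamma^n$ conjugates $\sigma_i^\circ$ to $\sigma_i$, so $\sigma$ is a braiding. It satisfies \eqref{eq:extremal} with $\kappa=\Gamma^2$.

As $\ell$ is odd, $\mu$ is resonant exactly when $\ell\mid(\lambda,\mu)$, that is, when $\Gamma=1$ in height $\mu$. In these heights the same conjugation identifies the complexes $C(V,\epsilon)$ of $\sigma^\circ$ and of $\sigma$. In the other heights the complex of $\sigma^\circ$ is contractible, because
\[d(ex)+e\,d(x)=x-\Gamma x.\]
It remains to compute the resonant part of the homology of $\sigma$.

\emph{Step 2: an admissible algebra.} For $v\in V$ of height $\mu$, put
\[\beta(v)=(\Id\otimes\epsilon)\,\Theta(1\otimes v)\in U^-_{-\mu}.\]
For a weight-graded $U^-$-module $N$, formula \eqref{eq:Theta} defines $\check R:V\otimes N\to N\otimes V$. Set
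\[v\cdot n=(\Id\otimes\epsilon)\check R(v\otimes n)=\beta(v)K_{\mu-\lambda}\,n.\]
The hexagon identity in the first variable, naturality, and $(\epsilon\otimes\epsilon)\sigma^\circ=\epsilon\otimes\epsilon$ show that $N$ is a braided module for $\sigma^\circ$. By the other hexagon identity, $v$ acts on the adjoint module $V\otimes N$ as $y^{(\lambda,\lambda)}\beta(v)K_{\mu-\lambda}$, through the coproduct.

Any height-graded braided module $N$ for $\sigma^\circ$ gives a braided module $N^\Gamma$ for $\sigma$, with action $v\otimes n\mapsto v\cdot\Gamma^{-1}n$. The map $\Id\otimes\Gamma$ is an isomorphism $(V\otimes N)^\Gamma\to V\otimes N^\Gamma$. Both statements follow by substituting the definition of $\sigma$.

Take $N=U^-$ or its trivial quotient $\CC$, the weight $-\mu$ having height $\mu$. Then $\Gamma=K_{-\lambda}$ on $N$, and $\Gamma=y^{(\lambda,\lambda)}K_{-\lambda}$ on $V\otimes N$. So $v$ acts on both $N^\Gamma$ and $(V\otimes N)^\Gamma$ as the element $\beta(v)K_\mu$ of the algebra
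\[B=\bigoplus_\mu U^-_{-\mu}K_\mu .\]
Since $U^-$ is a free $B$-module of rank one, $v\mapsto\beta(v)K_\mu$ defines a homomorphism from the structure algebra of $\sigma$ to $B$. It sends $e$ to $1$. It is surjective, because
\[\beta(F_ie)=\big(y^{-(\lambda,\alpha_i)}-y^{(\lambda,\alpha_i)}\big)F_i\]
is nonzero by the hypothesis for $w=s_i$. Finally, $V\otimes B\cong(V\otimes U^-)^\Gamma$ is a $B$-module. Thus $B$ is admissible.

\emph{Step 3: the syzygies.} Graded $B$-modules and graded $U^-$-modules are the same thing, with the same free objects. So we may compute $\Tor$ over $U^-$. We use the quantum Kostant theorem at roots of unity \cite{UGA}, in its homological form: for $\ell$ as above and $\eta$ dominant in the lowest alcove, $\Tor_i^{U^-}(\CC,V_\eta)$ has a basis indexed by the $w$ of length $i$, of weights $w(\eta+\rho)-\rho$.

For $\eta=0$ the heights are $\rho-w\rho$. By assumption, only $w=1$ gives a resonant one. So theorem \ref{thm:extremal} applies, and $h_k=1$. For $\eta=\lambda$ the heights are $\lambda+\rho-w(\lambda+\rho)$. The resonant part of the homology of $\sigma$ has series $1/(1-th_V)$, and at $z=1$ this is \eqref{eq:Weyl}.
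\end{proof}

\begin{example}
Take the $15$-dimensional representation of $\mathfrak{sl}_3$ with $(\lambda,\alpha_1)=2$ and $(\lambda,\alpha_2)=1$. The relevant numbers are:
\begin{center}
\begin{tabular}{|c|c|cc|cc|c|}
\hline
$\len(w)$&0&1&1&2&2&3\\ \hline
$(\lambda,\rho-w\rho)$&0&2&1&5&4&6\\ \hline
$(\lambda,\lambda+\rho-w(\lambda+\rho))$&0&6&2&12&11&15\\ \hline
\end{tabular}
\end{center}
So the Poincar\'e series is $1/(1-t-t^3)$ for $\ell=11$, it is $1/(1-t-t^4)$ for $\ell=15$, and it is $1/(1-t)$ for every other odd $\ell\ge7$.
\end{example}

\end{document}
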